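\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\medskip}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\tb}{\widetilde b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bipartite stable matching optimization in polylogarithmic average parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ boys and $n$ girls with independent, uniformly random preference lists, we give a parallel algorithm that computes the boy-best and the girl-best stable matching, as well as all rotations, in expected time $(\log n)^{O(1)}$ on $O(n^2)$ processors. Its output is always exact. This settles the average-case form of the question whether stable marriage has a fast parallel algorithm; the earlier bounds were polynomial in $n$. The key observation is that chains of proposals started from the two sides meet about as often as chains from the same side interfere. Hence they can be followed by pointer jumping and made to cancel each other. As a consequence, cheapest stable matchings, cheapest packings and the minimum size of a covering can also be computed in polylogarithmic average time.
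\end{abstract}

\noindent{\bf Keywords}: stable matchings, parallel algorithms, random preferences, rotations, packing and covering

\section{Introduction}

A bipartite preference system consists of a bipartite graph $G=(U,W;E)$, in which parallel edges are permitted, and a strict ranking of the edges at each node. The nodes in $U$ are boys and those in $W$ are girls. An edge blocks a matching $M$ if each of its ends is either uncovered or ranks it above his or her edge in $M$. A matching without blocking edges is stable.

Gale and Shapley \cite{GS} showed how to find a stable matching by a sequence of proposals. Irving and Leather \cite{IL} described all stable matchings by a poset of rotations, and Gusfield \cite{G} computed the rotations in linear time. Recently, Fleiner, Frank and Kir\'aly \cite{FFK} turned weighted, packing and covering problems on stable matchings into problems on cuts of a digraph. Their construction needs, for every edge $e$ occurring in a stable matching, the girl-best stable matching $M_e$ containing $e$.

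When the costs are small integers, the resulting cut problems have fast randomized parallel algorithms \cite{KUW}. The sequential bottleneck is thus the oldest part of the theory, namely finding the stable matchings from which the digraph is built. Whether a stable matching can be found in polylogarithmic parallel time is one of the open problems in the book of Gusfield and Irving \cite{GI}. Mayr and Subramanian \cite{MS} proved the problem complete for the class CC of comparator circuits, which is conjectured not to be contained in NC; see also Cook, Filmus and L\^e \cite{CFL}. Two main approaches have been taken to exact parallel algorithms.

The first one lets all free boys propose simultaneously. It has been studied since the 1980s, with particular attention to random preferences \cite{TL,Q,T}. On a random instance with $n$ boys and $n$ girls, the sequential algorithm makes $O(n\log n)$ proposals on average \cite{W}, but the parallel algorithm analysed in \cite{T} still needs order $n$ steps. The trouble is that towards the end only a few boys are free, and each of them sets off a long chain of proposals.

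The second approach is the interior point algorithm of Feder, Megiddo and Plotkin \cite{FMP}. It takes $\sqrt{|E|}$ parallel time, up to logarithmic factors. In a random instance, the boy-best stable matching is likely to use only the first $O(\log^2 n)$ choices of the boys \cite{P92}, so truncating the lists gives about $\sqrt n$ time. We found no better bound for random instances in the literature. Much faster algorithms are known when some blocking edges are tolerated \cite{FKPS,OR,ChC}.

Here we prove that {\em random instances can be solved exactly in polylogarithmic expected time} (Theorem \ref{main}). The algorithm finds the Gale--Shapley matching and the whole rotation poset, and its work is within a polylogarithmic factor of the size of the input. The worst-case question remains open.

The idea is as follows. Consider a matching that leaves $k$ boys and $k$ girls uncovered and is stable among the remaining persons. Each uncovered boy starts a chain of proposals. By the birthday estimate, these chains hardly interfere for about $\sqrt{n/k}$ steps, and so this many steps can be taken at once by pointer jumping. That is far too few to reach an uncovered girl. It is enough, however, for a chain started by an uncovered {\em girl} to run into one of the boys' chains. When this happens, it follows that chain to its end, and the matching grows by one edge. In this way $k$ drops by a constant factor in polylogarithmic time. The uncovered persons have a second use: by letting one side or the other propose, we can steer towards any prescribed level of the lattice of stable matchings. Doing so for about $\sqrt n$ levels in parallel leaves only polylogarithmic gaps.

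The algorithm examines the same preferences many times, so its steps are far from independent. We deal with this by proving our estimates for {\em all} matchings of the above kind simultaneously, using the fact that there are only $n^{O(k)}$ of them.

Several ingredients are classical. Our count of matchings adapts the integral formula of Knuth \cite{K} and its analysis by Pittel \cite{P89}. Revealing the preferences only when they are needed goes back to \cite{W,K,KMP}. The chains of proposals are those of McVitie and Wilson \cite{MW}, and the walk in Section \ref{near} is the one of Gusfield \cite{G}. That a slight imbalance drives a random market across its lattice is the effect discovered by Ashlagi, Kanoria and Leshno \cite{AKL}.

\subsection{Notions and notation}

Throughout, $G$ is the complete bipartite graph with $|U|=|W|=n$, and the $2n$ preference lists are independent uniformly random permutations. We assume that $n$ is large enough, and put
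$$L:=\lceil \ln n\rceil,\qquad \eps:=L^{-5}.$$
No attempt is made to optimize the powers of $L$. For a function $h$ and a set $Z$, we write $\widetilde h(Z)$ for the sum of $h$ over $Z$. Our model of computation is the PRAM with random bits.

An event holds {\bf with high probability} (w.h.p.) if it fails with probability at most $L^{O(1)}/n^2$. We use two standard Chernoff bounds for a sequence of $N$ possibly dependent trials. If each trial succeeds with conditional probability at most $p$, given the past, then
\begin{equation}\label{tail}
\Pr(\hbox{at least $h$ successes})\le (3Np/h)^h .
\end{equation}
If each succeeds with conditional probability at least $p$, then the probability of fewer than $Np/2$ successes is at most $\exp(-Np/8)$.

\subsection{Stable matchings}\label{basic}

We recall some facts from Chapters 1--3 of \cite{GI}, which are not affected by parallel edges. Consider a preference system whose stable matchings are perfect. Write $M\le N$ if every boy likes $M$ at least as much as $N$, or equivalently, if every girl likes $N$ at least as much as $M$. This order makes the stable matchings a distributive lattice. The meet $M\wedge N$ gives each boy the better and each girl the worse of the two edges, and the join $M\vee N$ does the opposite.

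For a stable matching $M$, the {\bf pointer} of a boy is his best edge whose girl prefers it to her edge in $M$. The partner of this girl is his {\bf successor}. A cycle of the successor map is a {\bf rotation} exposed in $M$. It is {\bf eliminated} by giving each of its boys his pointer. This yields an upper cover of $M$ in the lattice, and all covers arise in this way.

The stable matchings correspond to the ideals of a poset on the rotations. Its order is generated by two rules. First, the rotations moving the same boy come in the order of his list. Second, a rotation moving a boy past an edge $uw$ is preceded by the one, if any, that first gives $w$ an edge better than $uw$.

\begin{claim}\label{toward}
Let $Z\le N$ be stable matchings, and let $u$ be a boy whose edges in them differ. Then $u$ has a pointer in $Z$, it is at least as good for him as his edge in $N$, and his successor also has different edges in $Z$ and $N$. Eliminating a rotation formed by such boys results in a stable matching $Z'\le N$.
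\end{claim}

\Proof The $N$-edge of $u$ is preferred by its girl to her $Z$-edge. Hence the pointer $f=uw$ exists and is at least as good for $u$. Since $f$ does not block $N$, the $N$-edge of $w$ is at least as good for her as $f$, and thus differs from her $Z$-edge. The remaining statements follow. \FBOX

\section{Associating a random point set with $G$}

In this section we set up the probability space and the method by which all later estimates are proved.

\subsection{The extended graph}

For each boy, draw $n$ independent uniform numbers from $[0,1]$ and assign them in increasing order to his edges, from the best to the worst. Denote the number assigned to $e$ by $x(e)$. Define $y(e)$ in the same way for the girls. The {\bf points} $(x(e),y(e))$ of the edges are then independent and uniform in the unit square $\Omega_0$.

A {\bf scale} is a power $\alpha$ of two with $n^{-4}/2<\alpha<2n^3$. For a scale $\alpha$, put
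$$\beta:=\frac1{n\alpha},\qquad A:=L^4\alpha,\qquad B:=L^4\beta .$$
The {\bf box} of this scale is $[0,2A]\times[0,2B]$, and its area is $4L^8/n$. There are $O(L)$ scales. We can therefore fix a union $\Omega_1$ of $O(L)$ rectangles in the positive quadrant which is disjoint from $\Omega_0$, has area 1, and covers the parts of all boxes outside $\Omega_0$.

Join each boy to each girl by a second, {\bf auxiliary} edge, whose point is drawn independently and uniformly from $\Omega_1$. In the resulting graph $G^*$, boys prefer smaller $x$ and girls prefer smaller $y$. The purpose of the auxiliary edges is to continue the lattice of $G$ beyond its two ends.

Every stable matching of $G^*$ is perfect. An auxiliary edge has a coordinate larger than 1, so it cannot block a perfect matching of $G$. Hence {\em the stable matchings of $G$ are exactly those stable matchings of $G^*$ which have no auxiliary edge.}

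\begin{claim}\label{easy}
W.h.p.\ the following hold for every scale.

\noindent{\bf (A)} Each person is incident to at most $L^9$ edges in the box.

\noindent{\bf (B)} Let $M$ be a matching with $|M|\ge n/2$. If $\tx(M)\le 4Ln\alpha$, then $\ty(M)\ge n\beta/(2048L)$. If $\ty(M)\le 4Ln\beta$, then $\tx(M)\ge n\alpha/(2048L)$.

\noindent{\bf (C)} For the smallest scale, $x(e)\le A$ implies $y(e)>1$. For the largest scale, $y(e)\le B$ implies $x(e)>1$.
\end{claim}

\Proof The expected number of edges in (A) is $4L^8$, so Chernoff's bound applies.

For (B), the rectangle $[0,16L\alpha]\times[0,\beta/(256L)]$ contains $n/16$ points in expectation, and w.h.p.\ at most $n/8$. At least $n/4$ edges of $M$ have $x\le16L\alpha$. Thus at least $n/8$ of them have $y>\beta/(256L)$. The second statement is symmetric.

Finally, the expected number of edges violating (C) is $O(L^4/n^2)$. \FBOX

From now on, statements are made for a fixed scale, and hold w.h.p.\ for all scales together. Each definition and lemma of this section and the next one has a counterpart in which the two sides, along with $(x,\alpha,A)$ and $(y,\beta,B)$, are interchanged.

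\subsection{Internally stable matchings}

A matching $M$ of $G^*$ is {\bf internally stable} if no edge joining two covered persons blocks it. This property is preserved when edges are deleted from $M$. The {\bf deficiency} of $M$ is $n-|M|$. We call $M$ {\bf regular} if it is internally stable, its points lie in $[0,A]\times[0,B]$, and
$$\tx(M)\ge n\alpha/L^2,\qquad \ty(M)\ge n\beta/L^2 .$$

The {\bf threshold} $a(u)$ of a covered boy is the $x$-value of his edge, and the threshold $b(w)$ of a covered girl is the $y$-value of her edge. A covered person {\bf accepts} an incident edge if its value is below his or her threshold. An uncovered person normally has threshold 0 and accepts nothing. At two places, we shall give positive thresholds to some uncovered persons of one side. Such a person is {\bf waiting}, and accepts the edges whose value is at most the threshold.

A {\bf state} is a matching, possibly with waiting persons, such that no edge is accepted by both of its ends. The matching of a state is internally stable.

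\begin{lemma}\label{count}
The expected number of internally stable matchings of deficiency $k$ with all points in the box is at most $n^{2k+2}$.
\end{lemma}

\Proof We may assume that $m:=n-k\ge1$. There are at most $n^{2k}$ choices for the covered persons, and $m!$ ways to pair them. Summed over the two edges of the $i$-th pair, the density of its point $(a_i,b_i)$ is 1 on the box.

For $i\ne j$, both edges between the $i$-th boy and the $j$-th girl must avoid $[0,a_i)\times[0,b_j)$. These events are independent, and have probability at most $\exp(-a_ib_j)$. Let $s:=\sum a_i$. Integration over $b_j$ gives a factor of at most $\min\{2B,1/(s-a_j)\}$. For all subscripts $j$ but one, we have $a_j\le s/2$, and so $1/(s-a_j)\le\exp(2a_j/s)/s$. The product of the factors is therefore at most $16Bs^{1-m}$. It remains to note that
$$m!\int_0^{2nA}16Bs^{1-m}\,\frac{s^{m-1}}{(m-1)!}\,ds\ \le\ 32n^2AB\ =\ 32nL^8\ \le\ n^2 .$$
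\FBOX

To {\bf start an experiment from $M$} means to condition on the points of $M$ and on its internal stability. The other edges then remain independent, and each is only known to avoid a part of the box. By Lemma \ref{count}, we have the following principle.

\begin{quote}
$(*)$ If an experiment started from a matching of deficiency $k$ in the box always fails with conditional probability at most $p$, then with probability at least $1-n^{2k+2}p$ it fails for no such internally stable matching.
\end{quote}

We shall {\bf interrupt} an experiment as soon as the revealed information contradicts a hypothesis of the statement being proved, or a property already shown to hold w.h.p. An interruption does not count as a failure. For example, we may always assume that at most $L^9$ edges in the box have been revealed at each person.

A boy is {\bf stuck} if none of his edges with $x\le A$ is accepted by its girl.

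\begin{lemma}\label{stuck}
W.h.p., for every regular matching of deficiency $k\ge1$, fewer than $k/100$ boys are stuck.
\end{lemma}

\Proof Suppose that $M$ is a counterexample, and let $j:=\lceil k/300\rceil$. There is a set $J$ of $j$ stuck boys whose edges in $M$ have total $y$-value at most $\ty(M)/2$. Indeed, for $j=1$ this follows from $B\le\ty(M)/2$, and for $j\ge2$ there are at least $2j$ stuck boys to choose from. Let $M'$ arise by deleting these edges. Its deficiency is at most $301j$.

Start an experiment from $M'$. The conditioning says nothing about the edges at $J$. Hence all boys of $J$ are stuck with probability at most $\exp(-jA\,\ty(M'))\le\exp(-jL^2/2)$. The choices of $J$ and the factor in $(*)$ contribute only $\exp(O(jL))$. Summing over $k$ gives the lemma. \FBOX

\subsection{Scans}

Suppose that, during an experiment, nothing has been examined about the edges of a boy $u$ to the right of $x_0$. A {\bf scan} of $u$ increases $x$ continuously from $x_0$ until it finds an edge $f=uw$ accepted by its girl, or reaches a given limit of at most $2A$. It reveals the point of $f$, and the fact that no accepted edge came earlier. The {\bf length} of the scan is the amount by which $x$ has increased. A scan that finds $f$ is {\bf short} if
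$$x(f)-x_0<\eps\alpha\qquad\hbox{or}\qquad b(w)-y(f)<\eps\beta .$$
After any sequence of scans, the unrevealed edges are still independent, and each is only known to avoid a part of the box.

\begin{lemma}\label{scan}
Suppose that the thresholds of the girls are at most $2B$ and that $\tb(W)\ge n\beta/(2L^2)$. Given the past, a scan has the following properties.

\noindent{\bf (A)} It finds an edge at a given girl $w$ with probability at most $(1+L^{16}/n)\,b(w)/\tb(W)$, which is at most $8L^6/n$.

\noindent{\bf (B)} Let $W'\subseteq W$ with $\tb(W')\ge n^{1/3}\beta$. Given that an edge is found, its girl is in $W'$ with probability at least $\tb(W')/(8nB)$.

\noindent{\bf (C)} It is short with probability $O(1/L)$.
\end{lemma}

\Proof Given that the scan has reached $x$, consider the density of finding an edge $uw$ at $(x,y)$, where $y<b(w)$. This point belongs to exactly one of $\Omega_0$ and $\Omega_1$, and an area of at most $4L^8/n$ has been excluded for the corresponding edge. The density is therefore at most $(1-4L^8/n)^{-1}$. It is at least 1 unless an edge $uw$ has been revealed.

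The girls of the latter kind have total threshold at most $2BL^9=2L^{13}\beta$. This is at most a $4L^{15}/n$ fraction of $\tb(W)$, and at most half of $\tb(W')$. Parts (A) and (B) follow by comparing the densities and using $\tb(W)\le 2nB$.

The two ways of being short have probabilities at most $2\tb(W)\eps\alpha\le4/L$ and $2n\eps\beta/\tb(W)\le4/L^3$, respectively. \FBOX

\section{Following chains of proposals in parallel}

\subsection{Rounds}

Consider a state without waiting boys. The {\bf pointer} of a boy who is not stuck is his best edge accepted by its girl. If she is covered, then her partner is his {\bf successor}.

A {\bf boy-round of depth $\ell$} is the following operation. Take all boys who can be reached from an uncovered boy by fewer than $\ell$ successor steps. Each of them, unless he is stuck, proposes along his pointer. Every girl who receives proposals takes the best one, and gives up her former edge if she had one. Note that all pointers refer to the state before the round.

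\begin{claim}\label{round}
The result of a boy-round is a state. No threshold of a girl increases, and the deficiency drops by the number of waiting girls who receive a proposal.
\end{claim}

\Proof A covered boy proposes only if his partner receives a proposal, so the result is a matching. Suppose that both ends of an edge $uw$ accept it after the round. Then $w$ accepted it before the round, too. If $u$ has kept his edge, then we did not start from a state. Otherwise $u$ holds his pointer, and $uw$ contradicts the choice of the pointer. The other statements are immediate. \FBOX

If all thresholds are at most $A$ and $B$, respectively, then this remains so. By pointer jumping and Claim \ref{easy}(A), a round takes time $L^{O(1)}$ on $nL^{O(1)}$ processors, once the edges in the box have been listed.

The {\bf track} of an uncovered boy $u_0$ is the sequence $u_0,w_1,u_1,w_2,\dots$, where the pointer of $u_{i-1}$ leads to $w_i$ and $u_i$ is her partner. It is {\bf clean} if $u_0,\dots,u_{\ell-1}$ all propose to covered girls who receive no other proposal. In this case we end the track at $u_\ell$, and call this boy its {\bf head}. Clean tracks are disjoint, and their heads are uncovered after the round.

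\begin{claim}\label{clean}
The number of tracks that are not clean is at most the number of stuck boys plus the number of proposals that go to a waiting girl or to a girl receiving several proposals.
\end{claim}

\Proof On each such track, take the first boy who is stuck or makes such a proposal. Each girl before him on the track receives only one proposal, so he determines the track. \FBOX

Let $k_0:=\lfloor n/L^{50}\rfloor$. For a deficiency $1\le k\le k_0$, we use the depth
$$\ell:=\big\lfloor \sqrt{n/k}\,/L^4\big\rfloor,\qquad\hbox{for which}\qquad \frac{\sqrt{nk}}{2L^4}\le k\ell\le\frac{\sqrt{nk}}{L^4}.$$
A proposal $f=uw$ is {\bf long} if $u$ is covered, $x(f)-a(u)\ge\eps\alpha$ and $b(w)-y(f)\ge\eps\beta$. A track is {\bf good} if it is clean and at least $\ell/2$ of its proposals are long. A round is {\bf good} if it has at least $k/2$ good tracks.

A single round need not be good, but the next lemma shows that we never have to wait long.

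\begin{lemma}\label{good}
W.h.p.\ the following holds for every regular matching $M$ of deficiency $1\le k\le k_0$. If $L^2$ consecutive boy-rounds are performed from $M$, with nobody waiting, and all arising matchings are regular, then at least one of these rounds is good.
\end{lemma}

\Proof Start an experiment from $M$, and reveal the pointers by scans as they are needed. Since the thresholds of the girls never increase, each scan can resume where the previous scan of the same boy ended. The first scan of a boy starts at his threshold in $M$. In particular, a covered boy always scans from his current threshold. Thus Lemma \ref{scan} applies to every scan.

A round needs at most $k\ell$ scans. Call a scan a {\bf collision} if it leads to a girl who has already received a proposal in this round. Its probability is at most $8k\ell L^6/n$, and $k\ell\cdot8k\ell L^6/n\le8k/L^2$. By (\ref{tail}), the probability of at least $k/20$ collisions or at least $k\ell/40$ short scans in the round is at most
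$$\big(O(L^{-2})\big)^{k/20}+\big(O(L^{-1})\big)^{k\ell/40}\le\exp(-4k).$$

Suppose that neither happens. By Claim \ref{clean} and Lemma \ref{stuck}, at most $k/100+k/10$ tracks are not clean. At most $k/10$ clean tracks contain more than $\ell/4$ short scans, and the other clean tracks are good. So the round is good.

The experiment therefore fails with probability at most $\exp(-4kL^2)$, and $(*)$ applies. \FBOX

\subsection{How to reduce the deficiency}\label{collect}

Let $M$ be a regular matching of deficiency $1\le k\le k_0$ whose boy-round is good. The {\bf collecting procedure} first performs this round. The head of each good track is then made waiting, with the threshold he had in $M$. After this, girl-rounds of the same depth $\ell$ are performed until at least $k/4$ heads are covered. At that moment the deficiency is at most $3k/4$.

\begin{claim}\label{follow}
The girl-rounds start from a state. If a boy of a good track receives a proposal in one of them, then the head of this track is covered after the next one at the latest.
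\end{claim}

\Proof Let $b_M(w)$ be the threshold of $w$ in $M$. After the boy-round,
\begin{equation}\label{empty}
\hbox{no boy $u$ accepts an edge $f=uw$ with $y(f)<b_M(w)$.}
\end{equation}
For a boy who holds his pointer, this is the definition of the pointer. For a boy who has kept his edge or is waiting, it follows from the internal stability of $M$. The other boys accept nothing. In particular, we have a state. Property (\ref{empty}) is preserved, since girl-rounds do not increase the thresholds of the boys.

Let $u_0,w_1,\dots,w_\ell,u_\ell$ be a good track. After the boy-round, $w_i$ is matched to $u_{i-1}$. As long as $u_i$ has received no proposal, he accepts his former edge $u_iw_i\in M$. By (\ref{empty}), this edge is the pointer of $w_i$.

Consider the first round in which a boy of the track receives a proposal, and let $u_i$ be the last such boy on the track. If $i=\ell$, we are done. Otherwise, $w_{i+1}$ loses her partner in this round and does not propose, so she becomes uncovered. In the next round, $w_{i+1},\dots,w_\ell$ all propose, and $u_\ell$ gets covered. \FBOX

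\begin{lemma}\label{reduce}
W.h.p.\ the following holds for every $M$ as above. If all arising matchings are regular, then the collecting procedure ends within $L^{20}+1$ girl-rounds.
\end{lemma}

\Proof Start an experiment from $M$, and reveal the boy-round by scans. Let $M'$ be the set of edges of $M$ given up in this round, and let $D$ be the set of their boys. Then $|D|=|M'|\le k\ell$.

So far, nothing has been examined about the edges of a girl $w$ above $y=b_M(w)$. By (\ref{empty}), her pointer is never below this value. Consequently, each proposal in the girl-rounds is of one of two kinds. It is either {\bf old}, that is, it uses an edge of $M'$, or {\bf new}, that is, it is found by a scan of the girl to which Lemma \ref{scan} applies. No edge is proposed twice in these rounds. Hence each boy receives at most one old proposal, and there are at most $k\ell$ of them altogether.

Suppose that the procedure has not ended after $L^{20}+1$ girl-rounds. We first show that many new proposals are likely to be made. Call a new proposal {\bf marked} if it goes to a boy in $D$ or to a boy who has already received a proposal in the same round. This has probability at most $16k\ell L^6/n$. As in the proof of Lemma \ref{good}, a round has at least $k/20$ marked proposals with conditional probability at most $\exp(-4k)$.

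In any other round, fewer than $k/10$ proposals go to boys who receive several. Fewer than $k/4$ heads receive a proposal, and fewer than $k/100$ girls are stuck. Since more than $3k/4$ girls are uncovered, Claim \ref{clean} gives at least $k/3$ clean tracks, and hence at least $k\ell/3$ proposals. Except with probability $\exp(-kL^{20})$, at least half of the first $L^{20}$ rounds are of this kind. In that case they contain at least $L^{20}k\ell/7$ new proposals.

Call a good track of the boy-round {\bf untouched} while none of its boys has received a proposal. By Claim \ref{follow}, fewer than $k/4$ good tracks are touched in the first $L^{20}$ rounds. As long as this is so, at least $k/4$ are untouched, and the thresholds of their boys add up to at least $k\ell\eps\alpha/8\ge n^{1/3}\alpha$. By Lemma \ref{scan}(B), each new proposal then touches a further good track with conditional probability at least
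$$\frac{k\ell\eps\alpha}{64nA}=\frac{k\ell}{64nL^9}.$$
Since
$$\frac{L^{20}k\ell}{7}\cdot\frac{k\ell}{64nL^9}=\Omega(kL^3),$$
the probability that the first $L^{20}k\ell/7$ new proposals touch fewer than $k/4$ tracks is $\exp(-\Omega(kL^3))$. The lemma follows from $(*)$. \FBOX

\section{Stable matchings of prescribed value}\label{target}

Let $\alpha$ be a scale, and let $\varphi\in[n\alpha,2n\alpha]$ be a {\bf target}. We look for a stable matching $N$ of $G^*$ for which $\tx(N)$ is close to $\varphi$. In the following algorithm, $M$ denotes the current matching.

\medskip\noindent{\bf Initial phase.} Start from the empty matching, with every girl waiting at threshold $\beta$. Perform a boy-round of depth 1. While the deficiency exceeds $k_0$, perform further rounds of depth 1 in which only $\lceil k_0/2\rceil$ uncovered boys, none of them stuck, propose. Finally, cancel the waiting, and delete edges if necessary to make the deficiency exactly $k_0$.

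\medskip\noindent{\bf Stages.} While the deficiency $k$ is positive, perform the following steps with the depth $\ell$ belonging to $k$.
\begin{enumerate}
\item If $\tx(M)<\varphi$, perform boy-rounds until $\tx(M)\ge\varphi$. Otherwise, perform girl-rounds until $\tx(M)\le\varphi$.
\item Perform boy-rounds until the next boy-round would be good.
\item Apply the collecting procedure. Cancel the waiting, and delete edges if necessary to make the deficiency exactly $\lfloor3k/4\rfloor$.
\end{enumerate}

\begin{theorem}\label{steer}
W.h.p., for every scale $\alpha$ and every target $\varphi$, this algorithm performs $L^{O(1)}$ rounds and returns a regular stable matching $N$ of $G^*$ with
$$|\tx(N)-\varphi|\le L^{21}\sqrt n\,\alpha .$$
\end{theorem}

\Proof We start with the initial phase, which does not depend on $\varphi$. In its first round, the boys act independently. Each is stuck with probability at most $\exp(-L^4)$, and otherwise proposes to a uniformly random girl. So w.h.p.\ the number of girls covered in this round is between $n/2$ and $3n/4$.

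Reveal the whole phase by scans. A girl who is still waiting receives a proposal at a rate of at least $\beta$ per unit of scanned length. Hence w.h.p.\ no girl is waiting once the total length of the scans reaches $3L/\beta=3Ln\alpha$. This total length bounds $\tx(M)$, and the last round adds at most $k_0A$ to $\tx(M)$. We also have $\ty(M)\le n\beta$. By Claim \ref{easy}(B), after each round the matching is regular and satisfies
\begin{equation}\label{start}
n\alpha/(2048L)\le\tx(M)\le3Ln\alpha+k_0A .
\end{equation}
Lemma \ref{stuck} now shows that enough boys are available for the next round. Each proposal uses a different edge in the box, so the phase has $O(nL^9/k_0)=L^{O(1)}$ rounds.

Consider next a stage of deficiency $k$, and put $\Delta:=\sqrt{nk}\,\alpha$. Assume for the moment that all arising matchings are regular. A round changes $\tx(M)$ by at most $2k\ell A\le2\Delta$.

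In Step 1, a girl-round cannot increase $\tx(M)$, and a good one decreases it by at least $k\ell\eps\alpha/4\ge\Delta/(8L^9)$. A good boy-round gains at least the same amount. The only loss in a boy-round comes from the at most $k$ boys who become uncovered, and it is at most $kA\le\Delta/L^{21}$. By Lemma \ref{good}, any $L^2$ consecutive rounds of Step 1 therefore move $\tx(M)$ by at least $\Delta/L^{10}$ in the required direction.

Step 1 ends with $|\tx(M)-\varphi|\le2\Delta$. By Lemmas \ref{good} and \ref{reduce}, Steps 2 and 3 take $O(L^{20})$ rounds. Thus
\begin{equation}\label{drift}
|\tx(M)-\varphi|\le L^{21}\Delta
\end{equation}
holds throughout these two steps. In consecutive stages, the values of $\Delta$ differ by a factor of less than 2. So at the start of a stage, the distance of $\tx(M)$ from $\varphi$ is $O(L^{26}\Delta)$: for the first stage this follows from (\ref{start}), and for the others from (\ref{drift}). Hence Step 1 takes $O(L^{38})$ rounds.

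These estimates also justify the regularity assumption, by induction on the rounds. Indeed, $L^{21}\Delta\le n\alpha/L^4$. So $\tx(M)$ stays within $O(n\alpha/L^4)$ of the interval spanned by $\varphi$ and the value in (\ref{start}). In particular, $n\alpha/L^2\le\tx(M)\le4Ln\alpha$, and Claim \ref{easy}(B) gives the required bound on $\ty(M)$.

There are $O(L)$ stages, and the last one has $k=1$. It produces a perfect, internally stable matching, that is, a stable matching. The stated error is (\ref{drift}). \FBOX

\section{The lattice of stable matchings}

\subsection{Stable matchings of nearly equal value}\label{near}

We show that two stable matchings with nearly the same $x$-value differ in only a few rotations. Call a stable matching $N$ of $G^*$ {\bf tame} if its points lie in the box and $\ty(N)\ge n\beta/(2L^2)$. Stable matchings that are regular for $\alpha$ or for $2\alpha$ are tame for $\alpha$. If $N$ and $N'$ are tame, then so is every stable matching between $N\wedge N'$ and $N$. In this section, pointers are understood as in Section \ref{basic}, and scans run up to $2A$.

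\begin{lemma}\label{width}
W.h.p., every tame stable matching has at most $L^{17}$ exposed rotations whose pointers lie in the box.
\end{lemma}

\Proof Exposed rotations are disjoint, so at most $L^{16}$ of them have more than $n/L^{16}$ boys.

Start an experiment from the matching, and scan each boy once. The numbers $b(w)/\tb(W)$ add up to 1. By Lemma \ref{scan}(A), the probabilities of all possible cycles of length $r\le n/L^{16}$ add up to at most $(1+L^{16}/n)^r/r\le3/r$. The sum over $r$ is at most $4L$. For disjoint cycles the probabilities multiply. Hence there are $j:=L^2$ such cycles with probability at most $(4L)^j/j!\le(12/L)^{L^2}$, and $(*)$ applies. \FBOX

\begin{lemma}\label{gap}
W.h.p., any two tame stable matchings $N,N'$ with $|\tx(N)-\tx(N')|\le L^{22}\sqrt n\,\alpha$ can each be reached from $N\wedge N'$ by eliminating at most $L^{65}$ rotations.
\end{lemma}

\Proof A {\bf program} is a list of at most $L^{17}$ pairs $(u,j)$, where $u$ is a boy and $0\le j\le2n$. There are $\exp(O(L^{18}))$ programs.

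A program defines a {\bf walk} from a stable matching $Z$, in which its pairs are processed in order. For the pair $(u,j)$, grow a path from $u$ by appending the successor of its last boy. When this successor is already on the path, eliminate the arising rotation, and remove its boys from the path. If the path becomes empty, start it again from $u$. Turn to the next pair when $u$ has been moved $j$ times.

Let $Z:=N\wedge N'$. We claim that some walk leads from $Z$ to $N$. Consider the maximal ones among the rotations between $Z$ and $N$. They are all exposed in the tame matching obtained by omitting them from the ideal of $N$. By Lemma \ref{width}, there are at most $L^{17}$ of them. Choose a boy from each, and let the program move these boys, one after the other, to their edges in $N$. By Claim \ref{toward}, the walk stays below $N$, and it meets only persons whose edges in $Z$ and $N$ differ. It eliminates all the maximal rotations, so it ends at $N$.

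The same holds for $N'$. Each person has the same edge in $Z$ as in $N$ or in $N'$. Therefore the two walks meet disjoint sets of persons.

\medskip
We now analyse walks by an experiment started from a tame $Z$. It is interrupted if a pointer is not in the box or a matching is not tame. Only the last boy of the path is scanned. This is done when he is appended, and again whenever an elimination makes his pointer unacceptable.

If his pointer survives an elimination, then his new successor has just left the path, and so no cycle is closed. It follows that every rotation is closed by a scan that leads to the partner of a boy on the path. During the first $t$ scans, the path has at most $t$ boys at the time of a scan.

Let $t_1:=\lceil L^{19}\sqrt n\,\rceil$ and $t_2:=\lceil L^{29}\sqrt n\,\rceil$. We claim that w.h.p.\ the following hold for all $Z$ and all programs.
\begin{enumerate}
\item[(i)] For $t\in\{t_1,t_2\}$, at most $t/2$ of the first $t$ scans are short.
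\item[(ii)] The first $t_2$ scans close at most $L^{65}$ rotations.
\item[(iii)] Two walks from $Z$ that meet disjoint sets of persons cannot both have $t_1$ or more scans.
\end{enumerate}
By $(*)$ and the count of programs, it suffices to bound each conditional failure probability by $\exp(-L^{19})$.

For (i), use (\ref{tail}) and Lemma \ref{scan}(C). For (ii), use (\ref{tail}) and Lemma \ref{scan}(A), noting that $t_2\cdot8t_2L^6/n=O(L^{64})$.

For (iii), reveal $t_1$ scans of the first walk. They find distinct edges, and by (i) at least half of them are not short. Claim \ref{easy}(A) shows that the walk meets at least $t_1/(2L^9)$ girls whose threshold in $Z$ is at least $\eps\beta$. Let $W'$ be the set of these girls. Now run the second walk from $Z$, as long as it meets no person already met by the first. Its boys have not been scanned before, and the thresholds in $W'$ remain those of $Z$. By Lemma \ref{scan}(B), each scan leads to $W'$ with probability at least $t_1/(16nL^{18})$. So $t_1$ scans avoid $W'$ with probability at most $\exp(-L^{20}/16)$.

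\medskip
Let us return to the walks leading to $N$ and $N'$. The total length of the scans of such a walk is exactly the increase of $\tx$ along it. By (iii), for one of them this increase is at most $2At_1\le3L^{23}\sqrt n\,\alpha$. By the hypothesis, it is at most $4L^{23}\sqrt n\,\alpha$ for both. This is less than $t_2\eps\alpha/2$, so (i) implies that both walks have fewer than $t_2$ scans. The lemma follows from (ii). \FBOX

\subsection{Computing all rotations}

\begin{theorem}\label{main}
There is a randomized parallel algorithm, using $O(n^2)$ processors, which for any complete preference lists of $n$ boys and $n$ girls outputs the boy-best stable matching, the girl-best stable matching, and all rotations in an order in which they can be eliminated. If the lists are independent and uniformly random, then it runs in time $(\log n)^{O(1)}$, both with high probability and in expectation.
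\end{theorem}

\Proof Construct $G^*$ and list the edges in each box. For each scale $\alpha$, choose $O(\sqrt n)$ targets in $[n\alpha,2n\alpha]$, including both ends, at distances of at most $\sqrt n\,\alpha$. Run the algorithm of Section \ref{target} for all scales and targets in parallel. Let $N_1,\dots,N_p$ be the results, ordered by scale and then by target. Here $p=O(L\sqrt n)$.

By Theorem \ref{steer}, w.h.p.\ each pair $N_j,N_{j+1}$ satisfies the hypothesis of Lemma \ref{gap} for the scale of $N_j$. By Claim \ref{easy}(C), all edges of $N_1$ have $y>1$, and all edges of $N_p$ have $x>1$. Hence every stable matching of $G$ lies between $N_1$ and $N_p$.

Compute the joins $C_j:=N_1\vee\dots\vee N_j$ by prefix maxima. A rotation between $C_j$ and $C_{j+1}$ belongs to the ideal of $N_{j+1}$ but not to that of $N_j$. So there are at most $L^{65}$ such rotations. By Claim \ref{toward}, we can find them one at a time, by following successors among the boys who have not yet reached their edges in $C_{j+1}$. Only the edges in the box of the scale of $N_j$ are needed for this. Doing it for all $j$ in parallel, we obtain all rotations between $N_1$ and $C_p$, in an order of elimination. Their number is at most $\sqrt n\,L^{O(1)}$. Their partial order is found from the two rules of Section \ref{basic} by one transitive closure.

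For each girl, take the first rotation that gives her an edge with $y\le1$. Let $M_0$ be the smallest stable matching above $N_1$ whose ideal contains all these rotations. Every stable matching of $G$ lies above $M_0$, so $M_0$ also has $x\le1$ on all its edges. Thus $M_0$ is a stable matching of $G$, and it is the boy-best one. The girl-best stable matching $M_1$ is found symmetrically. The stable matchings of $G^*$ between $M_0$ and $M_1$ are exactly those of $G$. We output $M_0$, $M_1$ and the rotations between them.

Each of the $p$ runs and each gap needs $nL^{O(1)}$ processors. The transitive closure needs $n^{3/2}L^{O(1)}$, and the remaining steps need $O(n^2)$. The time is $L^{O(1)}$.

The coordinates need only $O(L)$ bits. Apart from the sum $\tx(M)$, the algorithm only compares a coordinate, or a difference of two coordinates, with one of $O(L)$ fixed numbers. With enough bits, w.h.p.\ none of these comparisons is affected. An error of $n^{-10}$ in comparing $\tx(M)$ with $\varphi$ is absorbed in (\ref{drift}).

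Finally, the deduction of the output from $N_1,\dots,N_p$ is valid for any lists, provided that these matchings are stable and that $N_1$ and $N_p$ have the stated coordinates. The algorithm checks these conditions. If a check fails, if two rounded values at a person coincide, or if the above time or processor bound would be exceeded, it switches to the sequential $O(n^2)$ algorithm of \cite{G}. For random lists this happens with probability at most $L^{O(1)}/n^2$, and so it adds only $L^{O(1)}$ to the expected time. \FBOX

\section{Cheapest stable matchings, packing and covering}

We use the following results of Fleiner, Frank and Kir\'aly \cite[Sections 3, 6 and 8]{FFK}. From the matchings $M_e$, they construct a digraph $D$ with a source $s^*$, a sink $t^*$, some dummy arcs, and one stable arc for each edge that occurs in a stable matching. Call a node set {\bf closed} if it contains $s^*$, does not contain $t^*$, and is left by no dummy arc. No stable arc enters a closed set, and the stable matchings correspond exactly to the sets of arcs leaving closed sets. If $q$ disjoint stable matchings exist, then a cheapest such family is given by a chain of closed sets.

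They also define a poset $P_G$ on the same edges, in which $e\succ f$ if the girl of $f$ prefers $f$ to her edge in $M_e$. The minimum number of stable matchings covering all these edges equals the size of a longest chain of $P_G$.

\begin{corollary}
Let the preference lists be uniformly random. Let $c$ be any integer cost-function with $|c|\le n^{O(1)}$, which may depend on the lists. The following can be computed w.h.p.\ in time $(\log n)^{O(1)}$ on polynomially many processors:

\noindent{\bf (A)} a $c$-cheapest stable matching, in particular one minimizing the sum of all ranks;

\noindent{\bf (B)} the maximum number of disjoint stable matchings and, for each feasible $q$, a family of $q$ disjoint stable matchings of minimum total cost;

\noindent{\bf (C)} the minimum number of stable matchings covering every edge that occurs in a stable matching.
\end{corollary}

\Proof Apply Theorem \ref{main}. The matching $M_e$ belongs to the largest ideal that avoids the rotation removing $e$, if there is such a rotation. So all the matchings $M_e$, and hence $D$ and $P_G$, can be constructed in parallel. Part (C) is a longest path problem in an acyclic digraph, which is solved by repeated squaring.

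A chain $Z_1\subseteq\dots\subseteq Z_q$ of closed sets defines disjoint matchings if and only if $u\in Z_i$ implies $v\in Z_{i+1}$ for every stable arc $uv$ and every $i<q$. Its total cost is
$$\sum_{i=1}^q\ \sum_{uv\ {\rm stable}}c(uv)\big(\chi_{Z_i}(u)-\chi_{Z_i}(v)\big).$$
We thus have to minimize a linear function of $(0,1)$-variables subject to implications and some fixed values. Feasibility is a reachability question, and the optimization is a minimum cut problem with polynomially bounded capacities. Karp, Upfal and Wigderson \cite{KUW} showed that maximum flows with such capacities can be found in randomized polylogarithmic time on polynomially many processors. Trying all $q\le n$ in parallel gives (A) and (B). \FBOX

\begin{remark}{\em
The proof uses the randomness of both sides, in Lemma \ref{count} and in the two directions of scanning. We do not know whether Theorem \ref{main} remains true when the lists of the girls are arbitrary and only those of the boys are random. The method gives no new bound for worst-case lists.}
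\end{remark}

\end{document}
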